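\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathbb B}

\begin{document}
\title{\bf Normalized ground states for semilinear elliptic systems:\\ the role of the dimension and of the coupling exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
$$\begin{cases}
-\Delta u+\la_1u=\mu_1|u|^{p-2}u+\beta r_1|u|^{r_1-2}|v|^{r_2}u,\\
-\Delta v+\la_2v=\mu_2|v|^{q-2}v+\beta r_2|u|^{r_1}|v|^{r_2-2}v
\end{cases}\quad\text{in }\RN,$$
with both $L^2$-norms prescribed. Li and Zou obtained positive ground states for $N=3,4$, in the mixed case $p<2+4/N<q\le2^*$ with $r_2<2$ and in the purely $L^2$-supercritical case. In the mixed case we find, for every $N\ge3$, the exact set of exponents for which the local minimum geometry always yields a minimizer on the Pohozaev manifold. For $N\ge5$ it is $(N+2)r_1+Nr_2<2N+4$. Outside this set we obtain ground states of mountain pass type, with no restriction on $r_2$, when $2+4/N\le r_1+r_2<2^*$, provided $q<2^*$ if $N\ge5$. We also show that both theorems of Li and Zou become false in every dimension $N\ge5$, because the system may have no positive solution at all.

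\medskip\noindent{\bf Key words:} Schr\"odinger system; Normalized ground states; Pohozaev manifold; Sobolev critical exponent; Nonexistence.

\smallskip\noindent{\bf Mathematics Subject Classification:} 35J50, 35J47, 35B33.
\end{abstract}

\section{Introduction}

Two-component Bose--Einstein condensates and incoherent optical beams are modelled by coupled nonlinear Schr\"odinger equations, whose flow conserves the mass of each component. Standing waves $(e^{i\la_1t}u,e^{i\la_2t}v)$ with given masses correspond to solutions $(u,v)\in H:=H^1(\RN)\times H^1(\RN)$ of
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\la_1u=f_1:=\mu_1|u|^{p-2}u+\beta r_1|u|^{r_1-2}|v|^{r_2}u,\\
-\Delta v+\la_2v=f_2:=\mu_2|v|^{q-2}v+\beta r_2|u|^{r_1}|v|^{r_2-2}v
\end{cases}\quad\text{in }\RN
\end{equation}
such that
\begin{equation}\label{mass}
|u|_2=a_1,\qquad |v|_2=a_2 .
\end{equation}
Here $|\cdot|_s$ is the norm of $L^s(\RN)$, and $\la_1,\la_2\in\R$ are among the unknowns. We assume throughout that
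$$N\ge3,\quad \mu_1,\mu_2,\beta,a_1,a_2>0,\quad r_1,r_2>1,\quad r:=r_1+r_2,\quad 2<p,q,r\le2^*=\tfrac{2N}{N-2}.$$
The solutions are the critical points of
$$I(u,v)=\int_{\RN}\frac12(|\nabla u|^2+|\nabla v|^2)-\frac{\mu_1}p|u|^p-\frac{\mu_2}q|v|^q-\beta|u|^{r_1}|v|^{r_2}$$
on the set $S$ of pairs that satisfy \eqref{mass}.

\begin{definition}
A normalized ground state is a solution of \eqref{sys}--\eqref{mass} whose energy is least among all real solutions of \eqref{sys}--\eqref{mass}, whatever their signs and multipliers.
\end{definition}

Put $\bar p=2+4/N$ and $\ga_s=N(\frac12-\frac1s)$. Every solution lies on the Pohozaev manifold $\mathcal P=\{(u,v)\in S:P(u,v)=0\}$, where
$$P(u,v)=\int_{\RN}|\nabla u|^2+|\nabla v|^2-\ga_p\mu_1|u|^p-\ga_q\mu_2|v|^q-r\ga_r\beta|u|^{r_1}|v|^{r_2}.$$
Ground states are therefore usually sought as minimizers for
$$m(a_1,a_2)=\inf_{\mathcal P}I .$$

Following Soave's work \cite{So} on the scalar equation, Li and Zou \cite{LZ} proved two theorems for $N=3,4$. In the mixed case $p<\bar p<q\le2^*$, $r<2^*$, there is a positive ground state if $r_2<2$ and a certain quantity $T(a_1,a_2)$ is small \cite[Theorem 1.1]{LZ}. In the case $\bar p<p,q,r<2^*$, there is one for large $\beta$, and for all $\beta>0$ if $r_1,r_2<2$ \cite[Theorem 1.2]{LZ}.

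The second theorem was sharpened, for $N\le4$, by Jeanjean, Zhang and Zhong \cite{JZZ}. It is related to the question of Bartsch, Jeanjean and Soave \cite{BJS} about the range of masses and couplings for which positive solutions exist; see also \cite{BZZ,MS}. In the mixed case, Bartsch and Jeanjean \cite{BJ} had found a positive solution for $N\le4$, $q<2^*$, $\bar p<r<2^*$ and $r_2>2$, under restrictions on the masses.

The bound $N\le4$ comes from a Liouville lemma \cite[Lemma A.2]{Ik} which excludes $\la_i=0$. It has been removed when both $p$ and $q$ are $L^2$-subcritical \cite{GJ16,GJ,GHSZ}, and when $r<\bar p<p,q<2^*$ and $r_1,r_2\ge r\ga_r$ \cite{GJ}. These results do not cover the two cases of \cite{LZ}. We ask whether the restrictions $N\le4$ and $r_2<2$ are needed there.

Let $\mathcal C_s$ be the best constant in the Gagliardo--Nirenberg inequality $|u|_s\le\mathcal C_s|\nabla u|_2^{\ga_s}|u|_2^{1-\ga_s}$, $2\le s\le 2^*$. As in \cite{LZ}, set
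$$h(t)=\tfrac12t^2-\D_1\beta t^{r\ga_r}-\D_2t^{p\ga_p}-\D_3t^{q\ga_q},$$
$$\D_1=\Big(\frac{\max\{r_1,r_2\}}r\Big)^{r\ga_r/2}\mathcal C_r^r(a_1^{r_1}a_2^{r_2})^{1-\ga_r},\quad
\D_2=\frac{\mu_1}p\mathcal C_p^pa_1^{p(1-\ga_p)},\quad \D_3=\frac{\mu_2}q\mathcal C_q^qa_2^{q(1-\ga_q)}.$$
The smallness of $T(a_1,a_2)$ is used in \cite[Lemma 3.1]{LZ} to obtain
\begin{equation}\label{G}\tag{G}
\max_{t>0}h(t)>0 .
\end{equation}
The decisive condition on the exponents is
\begin{equation}\label{E}\tag{E}
r_1+r\ga_r<2,\qquad\text{or}\qquad N\le4\ \text{ and }\ r_2<2 .
\end{equation}
The first alternative is equivalent to $(N+2)r_1+Nr_2<2N+4$, and it implies $r_2<2$.

\begin{theorem}\label{T1}
Let $N\ge3$, $2<p<\bar p<q\le2^*$ and $r\le2^*$, and assume \eqref{G}.
\begin{itemize}
\item[(1)] If \eqref{E} holds, then $m(a_1,a_2)$ is attained by a positive normalized ground state.
\item[(2)] If \eqref{E} fails, then $m(a_1,a_2)$ is not attained when $\beta$ is small enough, the other data being fixed.
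\item[(3)] If \eqref{E} fails and $r_2<2$ (so that $N\ge5$), there is $\kappa>0$ with the following property. For each $\e\in(0,1)$ and all small $\beta$, the level $m(a_1,b)$ is attained by a positive normalized ground state if $0<b\le(1-\e)\kappa\beta^{1/(2-r_2)}$, and is not attained if $(1+\e)\kappa\beta^{1/(2-r_2)}\le b\le a_2$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (1) contains \cite[Theorem 1.1]{LZ}. It adds the critical coupling $r=2^*$ for $N=3,4$, and it reaches every dimension $N\ge5$. Part (2) says that the range of exponents is optimal. In part (3), $\kappa$ is the $L^2$-norm of the positive decaying solution of $-\Delta w=r_2u_0^{r_1}w^{r_2-1}$, where $u_0$ is the scalar ground state with data $p,\mu_1,a_1$.
\end{remark}

A ground state may exist although $m(a_1,a_2)$ is not attained. Let $\nu=(\mu_2a_2^{q(1-\ga_q)})^{1/(q\ga_q-2)}$ and
$$\tau=\mu_1a_1^{p(1-\ga_p)}\nu^{2-p\ga_p}+\beta\Big(1+\frac{a_1}{a_2}\Big)^{r_1}(a_1^{r_1}a_2^{r_2})^{1-\ga_r}\nu^{2-r\ga_r}.$$

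\begin{theorem}\label{T2}
Let $N\ge3$, $2<p<\bar p<q\le2^*$ and $r<2^*$, with $q<2^*$ if $N\ge5$. There is $\alpha_0=\alpha_0(N,p,q,r_1,r_2)>0$ such that \eqref{sys}--\eqref{mass} has a positive solution whenever $\tau<\alpha_0$. If in addition $r\ge\bar p$ or \eqref{E} holds, then it has a positive normalized ground state.
\end{theorem}

\begin{remark}
For fixed $\mu_1,\mu_2,\beta,a_2$, the condition $\tau<\alpha_0$ holds for all small $a_1$. For $N=4$ we obtain a ground state for all $r_1,r_2>1$ with $r<2^*$, since $r_2\ge2$ forces $r>\bar p$. When $r\ge\bar p$ and \eqref{E} fails, the ground state has positive energy, while $m(a_1,a_2)<0$.
\end{remark}

The case $N\ge5$, $q=2^*$ has to be excluded from Theorem \ref{T2}.

\begin{theorem}\label{T3}
Let $N\ge5$, $2<p<\bar p$, $q=2^*$ and $r<2^*$, and suppose that \eqref{E} fails. Given $\mu_1,\mu_2,a_1$, there is $\bar a$ such that, for each $a_2>\bar a$ and all small $\beta>0$, problem \eqref{sys}--\eqref{mass} has no positive solution with $\la_1\ne0$. If $p\le2+\frac2{N-2}$, it has no positive solution at all.
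\end{theorem}

\begin{remark}
By taking first $\mu_2$ and then $\beta$ small, we can make $\tau$ and $T(a_1,a_2)$ arbitrarily small in Theorem \ref{T3}. Hence, for $N\ge5$ and given $r_1,r_2$, the statement of \cite[Theorem 1.1]{LZ} is true for all admissible $p,q$ if and only if $(N+2)r_1+Nr_2<2N+4$.
\end{remark}

In the purely $L^2$-supercritical case the answer depends on the ratio of the masses.

\begin{theorem}\label{T4}
Let $N\ge5$ and $\bar p<p,q,r<2^*$. There are $\delta_0,K>0$, depending only on $N$ and the exponents, such that the following hold.
\begin{itemize}
\item[(1)] If $|a_2/a_1-\sqrt{r_2/r_1}|<\delta_0$, there is a positive normalized ground state for all large $\beta$.
\item[(2)] If $r_2<2$, then for any $\beta$ and $a_1$ there is a positive normalized ground state for all small $a_2$.
\item[(3)] For any $a_1,a_2$, the level $m(a_1,a_2)$ is not attained when $\beta$ is small.
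\item[(4)] If $r_1,r_2<2$ and $a_2/a_1\notin[1/K,K]$, then \eqref{sys}--\eqref{mass} has no positive solution when $\beta$ is large.
\end{itemize}
\end{theorem}

\begin{remark}
By part (4), both assertions of \cite[Theorem 1.2]{LZ} fail in every dimension $N\ge5$. The condition $r_1,r_2<2$ is automatic for $N\ge6$.

Some questions remain open. In Theorem \ref{T2} we do not know whether a positive ground state exists when $r<\bar p$ and \eqref{E} fails. In Theorem \ref{T3} we do not exclude $\la_1=0$ for $p>2+\frac2{N-2}$. In Theorem \ref{T4} we do not determine the optimal range of $a_2/a_1$.
\end{remark}

Our existence proofs minimize over products of $L^2$-balls, as in \cite{BM,MS,JZZ,ZZZ}. Missing mass is restored by adding a distant bump, in the spirit of \cite{GJ}. The exponent in \eqref{E} appears when the bump has two components of very different sizes. The critical level estimate is of the type used in \cite{BN,JL,WW}. To rule out sign-changing competitors in Theorem \ref{T2} we use theorems of Goldberg \cite{Go} and of Ionescu and Jerison \cite{IJ}.

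Section 2 contains the tools. Theorems \ref{T1}--\ref{T3} are proved in Section 3, and Theorem \ref{T4} in Section 4. The appendices treat the symmetry of positive solutions and estimates for radial solutions.

We write $\B_\rho=\{|x|<\rho\}$ and $2_*=\frac{2N}{N+2}$, and $\Gamma$ is the fundamental solution of $-\Delta$. A function is called \emph{symmetric} if it is nonnegative, radial and nonincreasing. The letters $c,C$ stand for positive constants. We pass to subsequences without comment.

\section{Preliminaries}

For $(u,v)\in H$ we abbreviate
$$A=|\nabla u|_2^2,\quad B=|\nabla v|_2^2,\quad X=\beta\int|u|^{r_1}|v|^{r_2},\quad Y=\mu_1|u|_p^p,\quad Z=\mu_2|v|_q^q .$$
With $t\star u=t^{N/2}u(t\,\cdot)$ for $t>0$, the fiber map is
$$\Phi(t)=I(t\star u,t\star v)=\frac{t^2}2(A+B)-t^{r\ga_r}X-\frac{t^{p\ga_p}}pY-\frac{t^{q\ga_q}}qZ,\qquad \Phi'(1)=P(u,v).$$
By standard regularity theory (cf.\ \cite[Appendix B]{LZ}), solutions of \eqref{sys} in $H$ are bounded, of class $C^2$, and vanish at infinity. They satisfy $P(u,v)=0$ and
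\begin{gather}
A+\la_1|u|_2^2=Y+r_1X,\qquad B+\la_2|v|_2^2=Z+r_2X,\label{neh}\\
\la_1|u|_2^2+\la_2|v|_2^2=r(1-\ga_r)X+(1-\ga_p)Y+(1-\ga_q)Z.\label{poh}
\end{gather}
The substitution $(u,v)\mapsto c\,(t\star u,t\star v)$ multiplies the energy by $c^2t^2$ and replaces the data by
\begin{equation}\label{scal}
ca_i,\quad t^2\la_i,\quad c^{2-p}t^{2-p\ga_p}\mu_1,\quad c^{2-q}t^{2-q\ga_q}\mu_2,\quad c^{2-r}t^{2-r\ga_r}\beta .
\end{equation}
Symmetric functions obey $u(x)\le C|u|_s|x|^{-N/s}$, and $H^1$-bounded sequences of them are precompact in $L^s$ for $2<s<2^*$. Schwarz rearrangement preserves the masses, $Y$ and $Z$. It does not increase $A$ or $B$, and it does not decrease $X$.

Let $E_p(u)=I(u,0)$, with $2<p<2^*$ and $p\neq\bar p$. The problem $-\Delta u+\la u=\mu_1u^{p-1}$, $|u|_2=a$, has exactly one positive radial solution. It has $\la>0$ and decays exponentially, and its energy $m_p(a)$ is strictly decreasing in $a$. If $p<\bar p$, then $m_p(a)=\min_{|u|_2\le a}E_p<0$. If $p>\bar p$, then $m_p(a)>0$. See \cite{Kw} and \cite[Lemma 2.1]{LZ}. We define $m_q$ in the same way with $q,\mu_2$.

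Let $D=\{(u,v)\in H:|u|_2\le a_1,\ |v|_2\le a_2\}$. Suppose that $(u,v)$ is a local minimizer on $D$ of a $C^1$ functional whose derivative at $(u,v)$ is $I'(u,v)$. By the multiplier rule, $(u,v)$ solves \eqref{sys} with
\begin{equation}\label{kkt}
\la_1,\la_2\ge0,\qquad\la_1(a_1-|u|_2)=\la_2(a_2-|v|_2)=0 .
\end{equation}
Fix $0\le\phi\in C_c^\infty(\RN)$ with $|\phi|_2=1$, and put $\phi_L=L^{-1}\star\phi$. As $L\to\infty$ we have $|\nabla\phi_L|_2\to0$ and $|\phi_L|_s\to0$ for $s>2$. Adding suitable bounded multiples of $\phi_L$ to $u$ and $v$, we see that
\begin{equation}\label{fill}
\text{the vector $(A,B,X,Y,Z)$ of any pair in $D$ is a limit of such vectors of pairs in $S$.}
\end{equation}

\begin{lemma}\label{picone}
Let $(u,v)$ be a nonnegative solution of \eqref{sys} with $v\ne0$. Then $v>0$, $\la_2\ge0$ and
\begin{equation}\label{hardy}
\int\frac{f_2}v\psi^2\le\int|\nabla\psi|^2+\la_2\psi^2\qquad\text{for all }\psi\in H^1(\RN).
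\end{equation}
Moreover $\la_2>0$ if $N\le4$ or $q\le2+\frac2{N-2}$. The corresponding statements hold for $u$.
\end{lemma}
\begin{proof}
Positivity follows from the strong maximum principle. For $\psi\in C_c^\infty$, testing the equation with $\psi^2/v$ gives \eqref{hardy}, and Fatou's lemma extends it to $H^1$. The choice $\psi=\phi_L$, $L\to\infty$, gives $\la_2\ge0$.

If $\la_2=0$, then $v$ is superharmonic, so $v\ge c|x|^{2-N}$ for $|x|\ge1$. For $N\le4$ this contradicts $v\in L^2$. For $q-1\le\frac N{N-2}$, the inequality $-\Delta v\ge\mu_2v^{q-1}$ has no positive solution \cite[Theorem 8.4]{QS}.
\end{proof}

\begin{remark}\label{fatou}
Let $r_2<2$, and let $(u_n,v_n)$ be positive solutions with couplings $\beta_n$ and with $\la_{2,n}=0$. Suppose that $u_n\to u\ne0$ a.e. Then $w_n=\beta_n^{-1/(2-r_2)}v_n$ cannot tend to $0$ a.e. Indeed, \eqref{hardy} gives $r_2\int u_n^{r_1}w_n^{r_2-2}\psi^2\le|\nabla\psi|_2^2$, and Fatou's lemma applies.
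\end{remark}

\begin{lemma}\label{decay}
Let $r_1+r\ga_r\ge2$, $\delta>0$ and $k=\max\{r-1,\bar p/2\}$. There is $G\in L^1(\RN)$ such that every nonnegative solution of \eqref{sys} with $\la_1\ge\delta$ and $\mu_1,\beta\le1/\delta$ satisfies
$$u\le G*\big(u^{2^*-1}+v^{\bar p/2}+v^k\big).$$
In particular $|u|_{2_*}\le C\big(|u|_{2^*}^{2^*-1}+|v|_2^{\bar p/2}+|v|_{2_*k}^k\big)$. Here $2\le2_*k\le2^*$, and $2_*k<2^*$ if $r<2^*$.
\end{lemma}
\begin{proof}
We claim that for each $\e>0$
$$u^{r_1-1}v^{r_2}\le\e u+C_\e\big(u^{2^*-1}+v^{\bar p/2}+v^k\big).$$
Take $c\in(0,1]$ with $c^{r-2}\le\e$. Where $\max\{u,v\}\ge c$, the left side is at most $\max\{u,v\}^{r-1}\le C(u^{2^*-1}+v^k)$.

Now let $u,v\le c$. If $r_1\ge2$, the left side is at most $\e u$. If $r_1<2$, Young's inequality bounds it by $\e u+C_\e v^{r_2/(2-r_1)}$, and $r_2/(2-r_1)\ge\bar p/2$ is equivalent to $r_1+r\ga_r\ge2$. This proves the claim.

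Since also $u^{p-1}\le\e u+C_\e u^{2^*-1}$, we get $(-\Delta+\delta/2)u\le C(u^{2^*-1}+v^{\bar p/2}+v^k)$. The maximum principle gives the result, with $G$ a multiple of the kernel of $(-\Delta+\delta/2)^{-1}$.
\end{proof}

Put $d_1=\frac{2N}{N+4}$ and $d_2=\frac N2$. Note that $d_1>1$ exactly when $N\ge5$.

\begin{lemma}\label{hls}
Let $N\ge5$, $v\in H^1(\RN)$, $\la\in\R$ and $f=-\Delta v+\la v\in L^{d_1}$. Then $|v|_2\le C|f|_{d_1}$ with $C=C(N)$. If $\la\ge0$ and $f\ge0$, then $v\le\Gamma*f$, with equality when $\la=0$.
\end{lemma}
\begin{proof}
By the Hardy--Littlewood--Sobolev inequality, convolution with $\Gamma$ maps $L^{d_1}$ boundedly into $L^2$. For $\la\ge0$, the operator $-\Delta+\la$ is injective on $L^2$ and its fundamental solution lies between $0$ and $\Gamma$. This settles the case $\la\ge0$.

If $\la<0$, a dilation reduces the estimate to $\la=-1$. Goldberg's theorem \cite[Theorem 2]{Go} reads as follows for $N\ge5$. If $\frac{2N}{N+4}\le d\le\frac{2N+2}{N+5}$, $f\in L^d$, and the trace of $\hat f$ on the unit sphere vanishes, then $(-\Delta-1)v=f$ has a unique solution in $L^2$, and $|v|_2\le C|f|_d$.

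It remains to check the trace condition. By the Stein--Tomas theorem and density, $\rho\mapsto\hat f(\rho\,\cdot)\in L^2(\mathbb S^{N-1})$ is continuous. Since $\hat f/(|\xi|^2-1)=\hat v\in L^2$, this map vanishes at $\rho=1$.
\end{proof}

Let $j\in\{1,2\}$ and $r_2\ge j$. H\"older's inequality gives
\begin{equation}\label{holder}
\big||u|^{r_1}|v|^{r_2-j}\big|_{d_j}\le|u|_s^{r_1}|v|_\sigma^{r_2-j}\qquad\text{if}\quad r_1\ga_s+(r_2-j)\ga_\sigma=r\ga_r-2 .
\end{equation}
When $r_1+r\ga_r\ge2$ we use one of two choices.
\begin{itemize}
\item[(a)] If $r\le\bar p$ or $r_2<2$, take $\sigma=2$ and $\ga_s=(r\ga_r-2)/r_1\in[-1,1)$. Then $2_*\le s<2^*$.
\item[(b)] If $r\ge\bar p$, take $s=\sigma$ and $\ga_s=(r\ga_r-2)/(r-j)\in[0,\ga_r]$.
\end{itemize}
Thus \eqref{holder} always holds with some $s\in[2_*,2^*]$ and $\sigma\in[2,r]$.

\begin{lemma}\label{key}
Let $q>\bar p$, let $(u,v)$ solve \eqref{sys} with $v\ne0$, and let $s,\sigma$ be as in \eqref{holder}. Suppose that either $j=1$ and $N\ge5$, or $j=2$, $r_2\ge2$ and $\la_2\ge0$. Then
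\begin{equation}\label{keyineq}
1\le C\mu_2|v|_{q\ga_q}^{q-2}+C\beta|u|_s^{r_1}|v|_\sigma^{r_2-j}|v|_2^{j-2},
\end{equation}
where $C$ depends only on $N$ and $r_2$.
\end{lemma}
\begin{proof}
We have $\big||v|^{q-2}\big|_{N/2}=|v|_{q\ga_q}^{q-2}$ and $\frac1{d_1}=\frac2N+\frac12$. For $j=1$, apply Lemma \ref{hls} and H\"older's inequality, and divide by $|v|_2$. For $j=2$, \eqref{neh} and Sobolev's inequality give $B\le\int f_2v\le C|f_2/v|_{N/2}B$.
\end{proof}

Since $2<q\ga_q\le2^*$, the first term in \eqref{keyineq} is small when $\mu_2$ and $|v|_2$ are bounded and $B$ is small.

The last two lemmas are proved in the appendices. For $r_i<2$ the nonlinearity is not Lipschitz, and the symmetry theorem of Busca and Sirakov \cite{BS} does not apply; this difficulty is pointed out in \cite[Remark 1.4]{GJ}.

\begin{lemma}\label{sym}
Let $(u,v)\in H$ be a positive solution of \eqref{sys}. Assume that either
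\begin{itemize}
\item[(i)] $p,q,r\ge\bar p$, or
\item[(ii)] $\la_1>0$, $q\ge\bar p$ and $r_1+r\ga_r\ge2$.
\end{itemize}
Then $u$ and $v$ are symmetric after a common translation.
\end{lemma}

\begin{lemma}\label{rad}
Let $(u,v)\in H$ be a positive symmetric solution of \eqref{sys}, where $\mu_1,\mu_2\ge0$. With $\rho=|x|$, we have
\begin{gather}
|u'|\le C(\sqrt{\la_1}+\rho^{-1})u,\qquad|v'|\le C(\sqrt{\la_2}+\rho^{-1})v,\label{r1}\\
f_1\le C(\la_1+\rho^{-2})u,\qquad f_2\le C(\la_2+\rho^{-2})v,\label{r2}\\
\int|x|^2(\la_1u^2+\la_2v^2)\le C'(|u|_2^2+|v|_2^2),\label{r3}
\end{gather}
where $C=C(N)$ and $C'=C'(N,p,q,r)$.
\end{lemma}

\section{The mixed exponent case}

In this section $2<p<\bar p<q\le2^*$. Let $u_0$ be the positive radial scalar solution with data $p,\mu_1,a_1$, and put $e_0=m_p(a_1)<0$.

Under \eqref{G}, since $h<0$ near $0$, we can fix $R>0$ with
\begin{equation}\label{R}
h(R)>0,\qquad h'(R)>0 .
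\end{equation}
The same $R$ works when $\beta$ or $a_2$ is decreased. Set $\mathcal B=\{(u,v)\in D:A+B<R^2\}$. We assume \eqref{R} in Lemmas \ref{fiber}--\ref{mp}.

\begin{lemma}\label{fiber}
Let $(u,v)\in D$ with $v\ne0$, and let $t_R=R/\sqrt{A+B}$. Then $\Phi(t_R)\ge h(R)$, and $\Phi$ has exactly one critical point $t_{(u,v)}$ in $[t_R,\infty)$. It is the unique global maximum point, it is nondegenerate, and $\Phi$ increases on $[t_R,t_{(u,v)}]$. If $u\neq0$, the minimum of $\Phi$ on $(0,t_R]$ is attained at a critical point.
\end{lemma}
\begin{proof}
By the H\"older and Gagliardo--Nirenberg inequalities, on $D$ we have
\begin{equation}\label{GN}
X\le\D_1\beta(A+B)^{r\ga_r/2},\qquad Y\le p\D_2A^{p\ga_p/2},\qquad Z\le q\D_3B^{q\ga_q/2}.
\end{equation}
So $\Phi(t_R)\ge h(R)$ and $t_R\Phi'(t_R)\ge Rh'(R)>0$. Since $Z>0$, $\Phi'$ has a zero in $(t_R,\infty)$. If $u\ne0$, then $\Phi'<0$ near $0$, and there is also a zero in $(0,t_R)$.

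Only one coefficient of $\Phi'$ is positive. By Descartes' rule of signs for real exponents, $\Phi'$ has at most two positive zeros, counted with multiplicity, and only one if $u=0$. All the assertions follow.
\end{proof}

\begin{lemma}\label{locmin}
We have $m(a_1,a_2)=\inf_{\mathcal B}I\le e_0$, and $I$ has a symmetric minimizer on $\mathcal B$. Every symmetric minimizer solves \eqref{sys} and \eqref{kkt}. The level $m(a_1,a_2)$ is attained on $\mathcal P$ if and only if some symmetric minimizer lies in $S$, and such a minimizer is a positive normalized ground state.
\end{lemma}
\begin{proof}
Let $\underline m=\inf_{\mathcal B}I$. By \eqref{R} and \eqref{GN}, $E_p(u)>0$ if $|u|_2\le a_1$ and $A\ge R^2$. Hence $(u_0,0)\in\mathcal B$ and $\underline m\le e_0<0$.

Take a symmetric minimizing sequence $(u_n,v_n)\rightharpoonup(u,v)$. Since $I\ge h(\sqrt{A+B})$, the numbers $A_n+B_n$ stay away from $R^2$. So $(u,v)\in\mathcal B$, and $\ell_n=|\nabla(u_n-u)|_2^2+|\nabla(v_n-v)|_2^2\le R^2$ for large $n$.

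The Sobolev subcritical terms converge. To the critical ones we apply the Brezis--Lieb lemma (for the coupling term, see \cite[Lemma 2.4]{LZ}) and obtain
$$I(u_n,v_n)\ge I(u,v)+\tfrac12\ell_n-\big(\D_1\beta\mathbf 1_{r=2^*}+\D_3\mathbf 1_{q=2^*}\big)\ell_n^{2^*/2}+o(1)\ge I(u,v)+o(1).$$
The last step uses $h(R)>0$. So $(u,v)$ is a minimizer. As $\mathcal B$ is open in $D$, minimizers satisfy \eqref{sys} and \eqref{kkt}.

By \eqref{fill} there is a minimizing sequence in $S\cap\mathcal B$. Minimizing each fiber map on $(0,t_R]$ gives $m(a_1,a_2)\le\underline m$. By Lemma \ref{fiber}, $I>0$ on $\mathcal P\setminus\mathcal B$. Hence $m(a_1,a_2)=\underline m$.

A minimizer on $\mathcal P$ therefore lies in $S\cap\mathcal B$, and its rearrangement is a symmetric minimizer in $S$. Conversely, a symmetric minimizer in $S$ is a positive solution with energy $m(a_1,a_2)$, and all solutions lie on $\mathcal P$.
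\end{proof}

\begin{lemma}\label{sat}
Let $(u,v)$ be a symmetric minimizer of $I$ on $\mathcal B$. Then $|u|_2=a_1$. If $r_2<2$, then $v\ne0$. If $r_1+r\ga_r<2$, then $|v|_2=a_2$.
\end{lemma}
\begin{proof}
Suppose that $|u|_2^2+\e^2<a_1^2$ for some $\e>0$. For large $L$ we have $E_p(\e\phi_L)<0$, and $(u+\e\phi_L(\cdot-y),v)\in\mathcal B$ when $|y|$ is large. As $|y|\to\infty$, the energy of this pair tends to $I(u,v)+E_p(\e\phi_L)$. This contradicts minimality.

If $r_2<2$ and $v=0$, then $I(u,\e u)\le I(u,0)+C\e^2-c\e^{r_2}<I(u,0)$ for small $\e$, again a contradiction.

Finally, let $r_1+r\ga_r<2$ and suppose that $|v|_2^2+\e^2<a_2^2$. We move a small part of the mass of $u$ far away and place the missing mass of $v$ on top of it:
$$\tilde u=(1-L^{-2})u+a_1L^{-1}\phi_L(\cdot-y),\qquad\tilde v=v+\e\phi_L(\cdot-y).$$
Since $(1-L^{-2})^2+L^{-2}<1$, this pair lies in $\mathcal B$ if first $L$ and then $|y|$ is large. Moreover
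\begin{align*}
\lim_{|y|\to\infty}I(\tilde u,\tilde v)&=I\big((1-L^{-2})u,v\big)+I(a_1L^{-1}\phi_L,\e\phi_L)\\
&\le I(u,v)+CL^{-2}-cL^{-r_1-r\ga_r}.
\end{align*}
For large $L$ the right side is less than $I(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (1) follows from Lemmas \ref{locmin} and \ref{sat}. In the case $N\le4$, $r_2<2$, we also use that $v\neq0$ implies $\la_2>0$ by Lemma \ref{picone}, so that $|v|_2=a_2$ by \eqref{kkt}.

Now suppose that \eqref{E} fails. Then $r_1+r\ga_r\ge2$, and $N\ge5$ or $r_2\ge2$. Let $\beta_n\to0$ and $0<b_n\le a_2$, and let $(u_n,v_n)$ be any symmetric minimizers from Lemma \ref{locmin} for the data $\beta_n,a_1,b_n$.

\medskip\noindent\emph{Step 1: the limit.}
We have $X_n\to0$ and
$$e_0\ge I(u_n,v_n)\ge E_p(u_n)+\big(\tfrac12-\D_3R^{q\ga_q-2}\big)B_n-X_n .$$
The coefficient of $B_n$ is positive, so $B_n\to0$ and $E_p(u_n)\to e_0$. The weak limit of $u_n$ minimizes $E_p$ on $\{|u|_2\le a_1\}$, so it equals $u_0$, and $u_n\to u_0$ in $H^1$.

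By \eqref{neh}, $\la_{1,n}$ tends to the positive multiplier of $u_0$. Lemma \ref{decay} then shows that $u_n$ is bounded in $L^s$ for $2_*\le s\le2^*$.

If $r_2\ge2$, the right side of \eqref{keyineq} with $j=2$ tends to $0$. So $v_n=0$ for large $n$, which proves (2) in this case. From now on $r_2<2$ and $N\ge5$. It suffices to prove (3), which then implies (2).

\medskip\noindent\emph{Step 2: the limit equation.}
Put $\mathcal Tw=\Gamma*(r_2u_0^{r_1}w^{r_2-1})$. If $w\ge0$ is bounded and nonzero, then $\mathcal Tw$ is comparable to $(1+|x|)^{2-N}$. A small and a large multiple of $\Gamma*u_0^{r_1}$ are therefore a subsolution and a supersolution of $w=\mathcal Tw$. Monotone iteration gives a bounded positive solution $w$, as in \cite{BK}. Since $N\ge5$, the number $\kappa=|w|_2$ is finite.

Let $\bar w\in L^2$ be symmetric with $\bar w\le\mathcal T\bar w$. A bound $\bar w\le C|x|^{-\alpha}$ in $\B_1$ with $\alpha<N$ improves to $\bar w\le C|x|^{-(\alpha-1)^+}$. Starting from $\alpha=N/2$, we find that $\bar w$ is bounded. So $\theta=\sup\bar w/w$ is finite, and $\theta\le\theta^{r_2-1}$. Hence $\bar w\le w$. If $\bar w=\mathcal T\bar w\ne0$, we can exchange the roles of $w$ and $\bar w$ and get $\bar w=w$.

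\medskip\noindent\emph{Step 3: the mass of $v_n$.}
Let $w_n=\beta_n^{-1/(2-r_2)}v_n$. Then
$$-\Delta w_n+\la_{2,n}w_n=g_n:=\mu_2v_n^{q-2}w_n+r_2u_n^{r_1}w_n^{r_2-1}.$$
By \eqref{keyineq} with $j=1$ and choice (a), $w_n$ is bounded in $L^2$. In particular $v_n\to0$ in $H^1$. The majorant of $u_n$ in Lemma \ref{decay} then converges in $L^{2_*}$, so $u_n\to u_0$ in $L^s$ for $2_*\le s\le2^*$.

By Helly's theorem $w_n\to\bar w$ a.e. The first term of $g_n$ tends to $0$ in $L^{d_1}$. By \eqref{holder}, applied on arbitrary measurable sets, and by Vitali's theorem, the second term tends to $r_2u_0^{r_1}\bar w^{r_2-1}$ in $L^{d_1}$.

Thus $w_n\le\Gamma*g_n$, and $\Gamma*g_n\to\mathcal T\bar w$ in $L^2$. It follows that $w_n\to\bar w$ in $L^2$ and $\bar w\le\mathcal T\bar w$. By Step 2, $\limsup|w_n|_2\le\kappa$. Together with Lemma \ref{locmin}, this gives the non-attainment in (3).

Suppose that $m(a_1,b_n)$ is not attained. Then $0<|v_n|_2<b_n$ by Lemma \ref{sat}, so $\la_{2,n}=0$. Hence $\bar w=\mathcal T\bar w$, and $\bar w\ne0$ by Remark \ref{fatou}. Therefore $|w_n|_2\to\kappa$. This is impossible if $b_n\le(1-\e)\kappa\beta_n^{1/(2-r_2)}$.
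\end{proof}

For Theorem \ref{T2} we use the upper critical points of the fiber maps. For $(u,v)\in D$ with $v\ne0$, let $J(u,v)=\max_{t>0}\Phi(t)$. Let $m^-\ge h(R)$ be the infimum of $J$ over these pairs.

\begin{lemma}\label{mp}
Let $r<2^*$. If $q=2^*$, assume that $N\le4$ and $m(a_1,a_2)=e_0$. Then there is a positive symmetric solution $(u,v)\in D$ of \eqref{sys} and \eqref{kkt} with
$$I(u,v)=m^-,\qquad |u|_2=a_1,\qquad A+B\ge R^2 .$$
\end{lemma}
\begin{proof}
\emph{Step 1: the level when $q=2^*$.}
Let $U$ be a positive radial solution of $-\Delta U=\mu_2U^{2^*-1}$, and let $U_\e=\e^{-(N-2)/2}U(\cdot/\e)$. Define $e_*$ by $Ne_*=|\nabla U|_2^2=\mu_2^{-(N-2)/2}\mathcal C_{2^*}^{-N}$. We show that
\begin{equation}\label{level}
m^-<e_0+e_* .
\end{equation}
Let $v_\e=\eta(\e^{3/4}x)U_\e$, where $\eta$ is a fixed cut-off function equal to $1$ on $\B_1$. The usual computations \cite{BN} give, for the pair $(u_0,v_\e)$,
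$$B=Ne_*+O(\e^{7(N-2)/4}),\qquad Z=Ne_*+O(\e^{7(N-2)/4}),\qquad|v_\e|_2^2=O(\e^{1/4}).$$
Since $v_\e\ge c$ on $\B_{\sqrt\e}$, we also have $X\ge c\e^{N/2}$.

Consider $g(t)=E_p(t\star u_0)+Ne_*(t^2/2-t^{2^*}/2^*)$. Its coefficients satisfy \eqref{GN}, so the proof of Lemma \ref{fiber} applies to it. From $h'(R)>0$ we get $R^2<Ne_*$, and $g'(1)=0$. Hence $\max g=g(1)=e_0+e_*$.

The points $t_{(u_0,v_\e)}$ stay in a compact subset of $(0,\infty)$. Therefore
$$J(u_0,v_\e)\le e_0+e_*+C\e^{7(N-2)/4}-c\e^{N/2}.$$
As $7(N-2)/4>N/2$, this proves \eqref{level}.

\medskip\noindent\emph{Step 2: boundedness.}
After rearrangement and dilation we have a symmetric minimizing sequence with $t_{(u_n,v_n)}=1$. Thus $P(u_n,v_n)=0$ and $A_n+B_n\ge R^2$. Let $\vartheta$ be the least of those numbers among $q\ga_q,r\ga_r$ that exceed $2$. When $P=0$,
\begin{equation}\label{coer}
I=I-\frac P\vartheta\ge\Big(\frac12-\frac1\vartheta\Big)(A+B)-\frac Yp-\Big(1-\frac{r\ga_r}\vartheta\Big)X .
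\end{equation}
By \eqref{GN}, $Y$ is of lower order than $A+B$. The last term is nonnegative if $r>\bar p$ and of lower order if $r<\bar p$. If $r=\bar p$, it is absorbed by the first term, because $\D_1\beta<\frac12$ by \eqref{R}. So the sequence is bounded, and $(u_n,v_n)\rightharpoonup(u,v)\in D$.

\medskip\noindent\emph{Step 3: compactness.}
Let
$$\ell=\lim\big(|\nabla(u_n-u)|_2^2+|\nabla(v_n-v)|_2^2\big),\qquad z=\lim\mu_2|v_n-v|_q^q,\qquad\psi(t)=\frac\ell2t^2-\frac z{2^*}t^{2^*}.$$
Here $z=0$ if $q<2^*$. By the Brezis--Lieb lemma, the fiber map $\Phi$ of $(u,v)$ satisfies $\Phi+\psi\le m^-$ on $(0,\infty)$.

Suppose that $z>0$, and let $t_1$ be the maximum point of $\psi$. Then $\psi>0$ on $(0,t_1]$, and $\psi(t_1)\ge e_*$ by Sobolev's inequality. If $v\ne0$ and $t_{(u,v)}\le t_1$, then
$$m^-\ge J(u,v)+\psi(t_{(u,v)})>m^-,$$
which is absurd. In the remaining cases $\Phi(t_1)\ge e_0$. This is clear if $v=0$. If $v\ne0$ and $t_1<t_{(u,v)}$, then either $t_1<t_R$ and $\Phi(t_1)\ge m(a_1,a_2)=e_0$, or $\Phi(t_1)>0$ by Lemma \ref{fiber}. So $m^-\ge e_0+e_*$, contrary to \eqref{level}.

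Hence $z=0$. If $v=0$, then $A+\ell\ge R^2$ and $\Phi+\psi$ is unbounded above. So $v\ne0$ and $J(u,v)=m^-$. After a dilation, $t_{(u,v)}=1$.

\medskip\noindent\emph{Step 4: the equation.}
Suppose that $|u|_2^2+\e^2<a_1^2$. As $|y|\to\infty$, the coefficients of the fiber map of $(u+\e\phi_L(\cdot-y),v)$ tend to those of
$$\Phi(t)+c_1(t/L)^2-c_2(t/L)^{p\ga_p},\qquad c_1,c_2>0 .$$
The added terms have a negative sum for $t\le c_3L$. For large $L$, the whole expression is negative for $t\ge c_3L$. Its maximum is thus less than $m^-$, a contradiction. So $|u|_2=a_1$.

By Lemma \ref{fiber} and the implicit function theorem, $J$ is of class $C^1$ near $(u,v)$, and $J'(u,v)=I'(u,v)$. This gives \eqref{sys} and \eqref{kkt}. Positivity follows from Lemma \ref{picone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The number $\tau$ is invariant under \eqref{scal}, so we may assume $a_2=\mu_2=1$. Constants now depend only on $N$ and the exponents, and $\D_1\beta+\D_2\le C\tau$.

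Fix $R\le1$ so small that $q\ga_q\D_3R^{q\ga_q-2}<1$ and that the first term in \eqref{keyineq} is at most $\frac12$ on $\mathcal B$. Then \eqref{R} holds for small $\tau$. By Theorem \ref{T1} we may assume that \eqref{E} fails.

Let $N\le4$. If $m(a_1,a_2)<e_0$, the minimizer of Lemma \ref{locmin} has $v\ne0$. Then $\la_2>0$, so the minimizer lies in $S$ and is a positive ground state, and the proof is complete. If $m(a_1,a_2)=e_0$, the solution of Lemma \ref{mp} lies in $S$ for the same reason.

Let $N\ge5$, so that $q<2^*$, and take the solution of Lemma \ref{mp}. We have $m^-\le J(0,\phi)\le C$, so $A+B\le C$ by \eqref{coer}. Then $X+Y\le C\tau$ by \eqref{GN}. Now $P=0$ gives $R^2\le A+B\le\ga_qZ+C\tau$. By \eqref{neh},
$$\la_2|v|_2^2\ge Z-B\ge(1-\ga_q)Z-C\tau>0$$
for small $\tau$. So this solution lies in $S$ too.

We have found a positive solution of \eqref{sys}--\eqref{mass} at the level $m^-$. Let now $r\ge\bar p$. We claim that no solution $(u,v)$ of \eqref{sys}--\eqref{mass}, of any sign, lies in $\mathcal B$.

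If $N\ge5$, Lemma \ref{key} applies with $j=1$. If $N\le4$, then $r_2\ge2$, and $v$ is an eigenfunction of $-\Delta-W$ with eigenvalue $-\la_2$, where
$$W=|v|^{q-2}+\beta r_2|u|^{r_1}|v|^{r_2-2}\in L^{N/2}(\RN).$$
For $N\ge3$, a Schr\"odinger operator with a potential in $L^{N/2}(\RN)$ has no positive eigenvalue \cite{IJ}. So $\la_2\ge0$, and Lemma \ref{key} applies with $j=2$.

In both cases, choice (b) and the bound $0\le\ga_s\le\ga_r$ give
$$\tfrac12\le C\beta|u|_s^{r_1}|v|_s^{r_2-j}\le C\beta a_1^{r_1(1-\ga_s)}\le C\tau .$$
This is false for small $\tau$, which proves the claim. By Lemma \ref{fiber}, every solution therefore has $t_{(u,v)}=1$ and $I(u,v)=J(u,v)\ge m^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The last assertion follows from the first and Lemma \ref{picone}. Fix $a_2$, and suppose that $(u_n,v_n)$ are positive solutions of \eqref{sys}--\eqref{mass} with $\beta_n\to0$ and $\la_{1,n}>0$. By Lemma \ref{sym} we may take them symmetric. We shall bound $a_2$ in terms of $\mu_1,\mu_2,a_1$. In Steps 1--3, constants may depend on $a_2$.

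\medskip\noindent\emph{Step 1: bounds.}
By \eqref{r3} there is $M$ such that at least half of $\int u_n^2$ comes from $\{\la_{1,n}|x|^2\le M\}$, and at least half of $\int v_n^2$ comes from $\{\la_{2,n}|x|^2\le M\}$. On these sets \eqref{r2} gives, respectively,
$$u_n\le C|x|^{-2/(p-2)},\qquad v_n\le C|x|^{-(N-2)/2}.$$
Since $4/(p-2)>N$, the first bound shows that $\int_{\B_\rho}u_n^2\ge a_1^2/4$ for a fixed $\rho$. Integrating the square of the second gives $\la_{2,n}\le C$. Using \eqref{r2} in $\B_1$ and monotonicity outside, we obtain
$$v_n\le\omega:=C\min\{|x|^{-(N-2)/2},|x|^{-N/2}\}.$$
The function $\omega$ belongs to $L^s$ for $2<s<2^*$.

Next, $u_n\le CA_n^{1/2}|x|^{-(N-2)/2}$ by Sobolev's inequality, and $\beta_nu_n^{r_1}v_n^{r_2}\le C(1+|x|^{-2})v_n^2$ by \eqref{r2}. We use the former in $\B_\e$ and the latter outside, with $\e<1$:
$$X_n\le CA_n^{r_1/2}\e^{N-r(N-2)/2}+C\log(1/\e)+C .$$
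Since $r<2^*$, taking for $\e$ a suitable negative power of $2+A_n$ gives $X_n\le C\log(2+A_n)$. By \eqref{neh} and $p\ga_p<2$, both $A_n$ and $\la_{1,n}$ are bounded.

So $v_n\to v$ a.e.\ and in $L^r$, and $u_n\rightharpoonup u\ne0$ in $H^1$. The limit $u$ solves the scalar equation, whence $\lim\la_{1,n}>0$. By \eqref{r3}, $|u|_2=a_1$. Thus $u=u_0$.

\medskip\noindent\emph{Step 2: a Pohozaev identity for the second component.}
We drop the index $n$ in this step. Put $c_0=N-\frac{N-2}2r_2\in(0,N)$ and
$$\Pi(\rho)=\rho^N\Big(\frac{v'^2-\la_2v^2}2+\frac{\mu_2}{2^*}v^{2^*}+\beta u^{r_1}v^{r_2}\Big)+\frac{N-2}2\rho^{N-1}vv'.$$
The equation for $v$ gives
$$\Pi'=\rho^{N-1}\big(-\la_2v^2+\beta c_0u^{r_1}v^{r_2}+\beta\rho(u^{r_1})'v^{r_2}\big).$$
Since $\Pi/\rho$ is integrable at infinity, $\Pi$ tends to $0$ along a sequence of radii. Hence
$$0\le\frac{\la_2a_2^2}\beta=c_0\int u^{r_1}v^{r_2}-\int v^{r_2}|x|\,|\nabla u^{r_1}| .$$
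In particular $\la_{2,n}\to0$. Since $v_n$ is nonincreasing, an integration by parts also gives, for every $\rho>0$,
\begin{equation}\label{star}
c_0\int u_n^{r_1}v_n^{r_2}\ge Nv_n(\rho)^{r_2}\int_{\B_\rho}\big(u_n^{r_1}-u_n(\rho)^{r_1}\big).
\end{equation}

\medskip\noindent\emph{Step 3: the limit of $v_n$.}
By Lemma \ref{decay} and \eqref{holder}, $u_n^{r_1}v_n^{r_2-1}$ is bounded in $L^{d_1}$. Only norms $|v_n|_\sigma$ with $2\le\sigma<2^*$ enter here. Also $\omega^{2^*-1}\in L^{d_1}$. So the right side $f_{2,n}$ of the equation for $v_n$ converges to $\mu_2v^{2^*-1}$ in $L^{d_1}$.

The majorants $\Gamma*f_{2,n}\ge v_n$ then converge in $L^2$. Therefore $|v|_2=a_2$ and $-\Delta v=\mu_2v^{2^*-1}$.

The function $y(t)=e^{(N-2)t/2}v(e^t)$ solves $y''=\frac{(N-2)^2}4y-\mu_2y^{2^*-1}$. It tends to $0$ as $t\to+\infty$, because $v\le\omega$. So its first integral vanishes, and $y$ is a translate of the homoclinic solution. In the notation of Lemma \ref{mp}, this means that $v=U_\e$, where $\e=a_2/|U|_2$.

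\medskip\noindent\emph{Step 4: conclusion.}
The functions $u_n,v_n$ are monotone and their limits are continuous, so they converge at every $\rho>0$. Passing to the limit in \eqref{star}, we get
$$c_0\int u_0^{r_1}\ge N\Big(\frac{U(\rho/\e)}{U(0)}\Big)^{r_2}\int_{\B_\rho}\big(u_0^{r_1}-u_0(\rho)^{r_1}\big).$$
Since $c_0<N$ and $u_0$ decays exponentially, we can fix $\rho$, independently of $a_2$, such that
$$N\int_{\B_\rho}\big(u_0^{r_1}-u_0(\rho)^{r_1}\big)>c_0\int u_0^{r_1}.$$
The previous inequality then fails for large $\e$. This bounds $a_2=\e|U|_2$.
\end{proof}

\section{The purely $L^2$-supercritical case}

In this section $N\ge5$ and $\bar p<p,q,r<2^*$. For $(u,v)\ne0$, the fiber map has a single critical point, which is a nondegenerate maximum. So $J=\max_t\Phi$ is a $C^1$ function of $(A+B,X,Y,Z)$. Its derivative is positive in the first variable and negative in the others.

On $\{P=0\}\cap D\setminus\{0\}$ we have $J=I$, $J'=I'$ and
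\begin{equation}\label{low}
I\ge c(A+B)\ge c'>0 .
\end{equation}
Here $c$ depends only on the exponents. By \eqref{GN}, $c'$ is uniform as long as the data $\mu_i,\beta,a_i$ are bounded above. The next lemma is essentially in \cite{MS,JZZ}.

\begin{lemma}\label{relax}
We have $m(a_1,a_2)=\inf_{D\setminus\{0\}}J\le\min\{m_p(a_1),m_q(a_2)\}$. The infimum is attained by a symmetric solution of \eqref{sys} and \eqref{kkt}. The level $m(a_1,a_2)$ is attained on $\mathcal P$ if and only if such a minimizer can be found in $S$, and that minimizer is then a positive normalized ground state.
\end{lemma}
\begin{proof}
By \eqref{fill}, $m(a_1,a_2)=\inf_SJ=\inf_{D\setminus\{0\}}J$. The scalar solutions give the upper bound.

Take a symmetric minimizing sequence with $P=0$. By \eqref{low} it is bounded, and $X_n+Y_n+Z_n\ge c$. These three terms converge, so the weak limit is a nonzero minimizer. After a dilation it satisfies $P=0$, and hence \eqref{sys} and \eqref{kkt}. The last assertion follows by rearrangement and dilation, as in Lemma \ref{locmin}.
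\end{proof}

For large $\beta$ the problem is governed by the system with $\mu_1=\mu_2=0$.

\begin{lemma}\label{pure}
Let $r_1,r_2<2$, and define $s\in(2,2^*)$ by $\ga_s=(r\ga_r-2)/r_1$. Every positive symmetric solution in $H$ of \eqref{sys} with $\mu_1=\mu_2=0$ satisfies
$$\beta|u|_s^{r_1}\le C|u|_2^{2-r_2},\qquad C=C(N,r_1,r_2).$$
\end{lemma}
\begin{proof}
The inequality is invariant under \eqref{scal}, and $\max\la_i>0$ by \eqref{poh}. So we may assume $\beta=\max\la_i=1$. Since
$$|u|_s^{r_1}\le CA^{(r\ga_r-2)/2}|u|_2^{r(1-\ga_r)}|u|_2^{2-r_2},$$
it suffices to bound $(u,v)$ in $H$. This task is symmetric in $u$ and $v$, so let $\la_1=1\ge\la_2$.

By \eqref{r2}, both $u^{r_1-2}v^{r_2}$ and $u^{r_1}v^{r_2-2}$ are at most $C(1+\rho^{-2})$. Multiply these two bounds with the powers $(2-r_2,r_2)$, and again with the powers $(r_1,2-r_1)$. This gives
$$u,v\le C(1+\rho^{-2})^{1/(r-2)}.$$
By \eqref{r1}, the functions $u,v,u',v'$ are thus bounded by a constant $C_\delta$ for $\rho\ge\delta$.

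Near the origin we use a local Pohozaev identity. Put $F=u^{r_1}v^{r_2}$, $Q=u'^2+v'^2$ and
$$\Pi=\rho^N\Big(\frac{Q-u^2-\la_2v^2}2+F\Big)+\frac{N-2}2\rho^{N-1}(uu'+vv').$$
Then $\Pi'=\rho^{N-1}\big(r(1-\ga_r)F-u^2-\la_2v^2\big)$. Multiplying the equations by $u$ and $v$ and using $u',v'\le0$, we get $\int_{\B_\delta}Q\le r\int_{\B_\delta}F$. With Poincar\'e's inequality for $u-u(\delta)$ and $v-v(\delta)$, it follows that
$$(1-\ga_r)\int_{\B_\delta}Q\le C_\delta+\int_{\B_\delta}(u^2+v^2)\le C_\delta+C\delta^2\int_{\B_\delta}Q .$$
Fix $\delta$ small. We conclude that $\int_{\B_L}Q\le C_L$ for every $L$.

For $L\ge1$, \eqref{r1} and an integration by parts give
$$\int_{|x|>L}u'^2\le C\int_L^\infty(-uu')\rho^{N-1}d\rho\le Cu(L)^2L^{N-1}+C\int_L^\infty u^2\rho^{N-2}d\rho\le\frac CL|u|_2^2 .$$
From $P=0$ and \eqref{neh} we have $A=r\ga_rX-B\ge(r\ga_r-r_2)X$ and $|u|_2^2\le r_1X$. Since $r\ga_r>2>r_2$, we obtain
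$$X\le CA\le C_L+CX/L .$$
Taking $L$ large bounds $X$, and with it $A$, $B$ and $|u|_2$. Finally, \eqref{keyineq} with $j=1$ and choice (a) gives $|v|_2^{2-r_2}\le C|u|_s^{r_1}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Suppose that no $\delta_0$ works. By \eqref{scal} there are data with
$$\beta=1,\qquad\mu_{i,n}\to0,\qquad a_{i,n}\to\sqrt{r_i}\quad(i=1,2),$$
for which the minimizers $(u_n,v_n)$ of Lemma \ref{relax} do not satisfy \eqref{mass}. By \eqref{kkt} one multiplier vanishes, say $\la_{2,n}=0$.

The levels are bounded, as a fixed test pair shows. By \eqref{low} the sequence is bounded in $H$, and $X_n\ge c$. By \eqref{poh} and \eqref{kkt}, $|u_n|_2=a_{1,n}$ and $\la_{1,n}\to\la_1>0$. The weak limit $(u,v)$ is a positive solution of \eqref{sys} with $\mu_1=\mu_2=\la_2=0$. Comparing \eqref{poh} for $(u_n,v_n)$ and for $(u,v)$ gives $|u|_2=\sqrt{r_1}$.

We now compare the components, as in \cite{QS2}. With $\theta=\sqrt{r_1/r_2}$,
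$$-\Delta(u-\theta v)+\la_1u=-\theta r_2u^{r_1-1}v^{r_2-1}(u-\theta v).$$
Testing with $(u-\theta v)^+$ gives $u\le\theta v$. Since $\theta|v|_2\le\sqrt{r_1}=|u|_2$, we have $u=\theta v$. Then $\la_1u=0$, a contradiction.

\medskip
(2) Let $a_{2,n}\to0$, and let $(u_n,v_n)$ be minimizers from Lemma \ref{relax}. They are bounded in $H$, because the levels are at most $m_p(a_1)$. So $X_n,Z_n\to0$, and $B_n\to0$ by \eqref{neh}.

By \eqref{low} and $P=0$ we have $A_n=\ga_pY_n+o(1)\ge c$. Hence the weak limit of $u_n$ is nonzero, and $\la_{1,n}|u_n|_2^2=(1-\ga_p)Y_n+o(1)>0$.

Since $r_2<2$, we have $J(u_n,\e u_n)<J(u_n,0)$ for small $\e$, so $v_n\ne0$. By Remark \ref{fatou}, $\la_{2,n}>0$ for large $n$. By \eqref{kkt}, the minimizer then satisfies \eqref{mass}.

\medskip
(3) Suppose that $\beta_n\to0$ and that there are minimizers $(u_n,v_n)\in S$ as in Lemma \ref{relax}. They are bounded, and so are their multipliers. The weak limit $(u,v)$ solves the two uncoupled equations, and its energy is at most $\min\{m_p(a_1),m_q(a_2)\}$.

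If both components were nonzero, this energy would be at least $m_p(a_1)+m_q(a_2)$. So one of them vanishes, say $v=0$. Then $|v_n|_{q\ga_q}\to0$, because $2<q\ga_q<2^*$. The right side of \eqref{keyineq}, with $j=1$ and choice (b), therefore tends to $0$. This is a contradiction.

\medskip
(4) Fix $a_1,a_2$, and suppose that there are positive solutions with $\beta_n\to\infty$. By Lemma \ref{sym} we may take them symmetric. Apply \eqref{scal} with $c=1$ and $t=t_n$ chosen so that $\max_i\la_{i,n}=1$. Denote the new solutions by $(u_n,v_n)$ and the new coefficients by $\tilde\mu_{i,n},\tilde\beta_n$. By \eqref{poh} and $P=0$, both $X_n+Y_n+Z_n$ and $A_n+B_n$ lie between two positive constants.

Suppose that $\la_{1,n}=1$. By \eqref{r3}, $u_n$ converges in $L^2$, so $u_n(\rho)\ge c$ at some fixed $\rho>0$. Also $v_n(\rho)\le C$. By \eqref{r2},
$$\tilde\beta_nu_n(\rho)^{r_1}v_n(\rho)^{r_2-2}\le C .$$
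As $r_2<2$, the sequence $\tilde\beta_n$ is bounded. If $\la_{2,n}=1$, the same follows from $r_1<2$.

Since $\tilde\beta_n=t_n^{2-r\ga_r}\beta_n$, we have $t_n\to\infty$, and hence $\tilde\mu_{i,n}\to0$. Therefore $X_n\ge c$ and $\tilde\beta_n\to\tilde\beta>0$. The weak limit $(u,v)$ is a positive symmetric solution with $\mu_1=\mu_2=0$ and coupling $\tilde\beta$.

We pass to the limit in \eqref{keyineq} for $(u_n,v_n)$, with $j=1$ and choice (a). By Lemma \ref{pure},
$$a_2^{2-r_2}\le C\tilde\beta|u|_s^{r_1}\le C|u|_2^{2-r_2}\le Ca_1^{2-r_2},$$
where $C=C(N,r_1,r_2)$. Exchanging the components gives $a_1^{2-r_1}\le Ca_2^{2-r_1}$. Thus $a_2/a_1\in[1/K,K]$ for some $K=K(N,r_1,r_2)$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{sym}}

We use moving planes with integral estimates, as in \cite{Te}. The singular term that occurs for $r_i<2$ is absorbed by means of \eqref{hardy}.

Let $\Sigma_t=\{x_1>t\}$, and let $u_t,v_t$ be the reflections of $u,v$ in $\partial\Sigma_t$. Put
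$$w=(u-u_t)^+\mathbf 1_{\Sigma_t},\qquad z=(v-v_t)^+\mathbf 1_{\Sigma_t},\qquad\Omega_t=\{w>0\}\cup\{z>0\},$$
$$\mathcal N=\int|\nabla w|^2+\la_1w^2+|\nabla z|^2+\la_2z^2 .$$
On $\{w>0\}$ we have
$$u^{r_1-1}v^{r_2}-u_t^{r_1-1}v_t^{r_2}\le r_2u^{r_1-1}v^{r_2-1}z+(r_1-1)\,w\cdot\begin{cases}u^{r_1-2}v^{r_2},&r_1\ge2,\\ u_t^{r_1-2}v_t^{r_2},&r_1<2.\end{cases}$$
The second case uses the concavity of $\xi\mapsto\xi^{r_1-1}$. Lemma \ref{picone}, applied to the solution $(u_t,v_t)$, gives
$$\beta r_1\int u_t^{r_1-2}v_t^{r_2}w^2\le\int|\nabla w|^2+\la_1w^2 .$$
For $r_1<2$ this term carries the factor $r_1-1<1$, so it can be absorbed. Testing the equations for $u-u_t$ and $v-v_t$ with $w$ and $z$, we therefore obtain
$$\mathcal N\le C\int_{\Omega_t}b_1w^2+b_2z^2+b_3wz,$$
where
$$b_1=u^{p-2}+\mathbf 1_{r_1\ge2}u^{r_1-2}v^{r_2},\quad b_2=v^{q-2}+\mathbf 1_{r_2\ge2}u^{r_1}v^{r_2-2},\quad b_3=u^{r_1-1}v^{r_2-1}.$$

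Recall that $u,v\in L^2\cap L^\infty$. In case (i), all the $b_i$ belong to $L^{N/2}$, and we put $k_1=k_2=k_3=N/2$.

In case (ii), Lemma \ref{decay} gives $u\in L^{2_*}$, and $\mathcal N$ controls the $H^1$-norm of $w$. The condition $r_1+r\ga_r\ge2$ is equivalent to each of
$$\frac{r_1}{2_*}+\frac{r_2-2}2\ge\frac2N,\qquad\frac{r_1-1}{2_*}+\frac{r_2-1}2\ge\frac1N .$$
Hence $b_i\in L^{k_i}$ with $k_2=N/2$, $k_3=N$ and some finite $k_1\ge N/2$. Here we use $\int b_3wz\le|b_3|_N|w|_2|z|_{2^*}$.

In both cases, the H\"older and Sobolev inequalities give
$$\mathcal N\le C\zeta(t)\mathcal N,\qquad\zeta(t)=\sum_i\|b_i\|_{L^{k_i}(\Omega_t)}.$$
Thus $\Omega_t$ is empty whenever $\zeta(t)$ is small, and in particular for large $t$.

Let $t_0$ be the infimum of the numbers $t$ such that $\Omega_{t'}=\emptyset$ for all $t'\ge t$. It is finite, because $u$ is positive and vanishes at infinity. In $\Sigma_{t_0}$, the functions $u_{t_0}-u$ and $v_{t_0}-v$ are nonnegative supersolutions for $-\Delta+\la_1$ and $-\Delta+\la_2$. By the strong maximum principle and the strict monotonicity of the coupling, either both are positive or both vanish.

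In the first case $\mathbf 1_{\Omega_t}\to0$ a.e.\ as $t\uparrow t_0$. Then $\zeta(t)\to0$, contrary to the definition of $t_0$. So $u$ and $v$ are even about $\{x_1=t_0\}$ and nonincreasing in $x_1>t_0$.

The same holds in every direction. Translate so that the planes for the coordinate directions meet at $0$. Then $u$ is even. Every other plane must contain $0$, since otherwise $u$ would be periodic. The lemma follows.\qed

\section{Proof of Lemma \ref{rad}}

The function $y=-u'/u\ge0$ satisfies
$$y'=y^2-\frac{N-1}\rho y-\la_1+\frac{f_1}u\ge y^2-\frac{N-1}\rho y-\la_1 .$$
If $y(\rho_0)>\sqrt{\la_1}+(N-1)/\rho_0$ for some $\rho_0$, then $y$ blows up at a finite radius. This is impossible, and \eqref{r1} follows.

Let $\ell=\min\{\rho/2,\la_1^{-1/2}\}$, with $\ell=\rho/2$ if $\la_1=0$. By \eqref{r1}, on $[\rho-\ell,\rho]$ we have $u\le Cu(\rho)$ and $|u'|\le Cu(\rho)/\ell$. Since $f_1$ is nonincreasing,
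$$\ell f_1(\rho)\le\int_{\rho-\ell}^\rho\Big(-u''-\frac{N-1}\xi u'+\la_1u\Big)d\xi\le\frac{Cu(\rho)}\ell .$$
This is \eqref{r2}. The same arguments apply to $v$.

For \eqref{r3}, put
$$Q=u'^2+v'^2,\qquad M=\la_1u^2+\la_2v^2,\qquad F=\frac{\mu_1}pu^p+\frac{\mu_2}qv^q+\beta u^{r_1}v^{r_2}.$$
The function $Q+2F-M$ has derivative $-2(N-1)Q/\rho\le0$ and is integrable on $\RN$, so it is nonnegative. With $\theta=2/\min\{p,q,r\}<1$, this gives
\begin{equation}\label{en}
M\le Q+\theta(uf_1+vf_2).
\end{equation}
Let $\chi=\rho^2/(1+\delta\rho^2)$ with $\delta>0$. Then $\chi\le\rho^2$, $0\le\chi'\le2\chi/\rho$ and $|\Delta\chi|\le C$. Testing the equations with $\chi u$ and $\chi v$ gives
$$\int\chi(uf_1+vf_2)=\int\chi(Q+M)-\frac12\int(u^2+v^2)\Delta\chi .$$
Hence \eqref{en} yields
$$(1-\theta)\int\chi M\le2\int\chi Q+C(|u|_2^2+|v|_2^2).$$
By \eqref{r1} and an integration by parts, for any $\e>0$,
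\begin{align*}
\int\chi u'^2&\le C\int_0^\infty\chi\,(\sqrt{\la_1}+\rho^{-1})(-uu')\rho^{N-1}d\rho\\
&\le C\int\chi\Big(\frac{\sqrt{\la_1}}\rho+\frac1{\rho^2}\Big)u^2\le\e\la_1\int\chi u^2+C_\e|u|_2^2 ,
\end{align*}
and likewise for $v$. Choosing $\e=(1-\theta)/4$ and letting $\delta\to0$ proves \eqref{r3}.\qed

\end{document}
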